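\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{microtype}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\U}{\mathcal U}
\newcommand{\hE}{\widehat E}

\title{Top Trading Cycles with Indifferences beyond Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which feasibility constraints allow indivisible objects to be reallocated in an individually rational, Pareto efficient, and strategy-proof way when agents may be indifferent.
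Kawase (2026) showed that matroid constraints do.
We identify a strictly larger class.
Call a constraint \emph{conservative} if no sequence of forced displacements of one agent by another changes the objects available to an unassigned agent.
For every conservative constraint, we give a polynomial-time mechanism that is individually rational, Pareto efficient, and weakly group-strategy-proof for all weak preferences.
It satisfies a stronger group-incentive property as well, which is new even for matroids.
The class cannot be enlarged in the following sense.
Take any constraint that permits leaving everyone unassigned, however it couples the agents' choices, and add one ordinary school with a single seat.
The resulting market admits an individually rational, Pareto efficient, and strategy-proof mechanism for every initial endowment if and only if the constraint is conservative.
\end{abstract}

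\section{Introduction}

In the housing market of \citet{ShapleyScarf1974}, the top trading cycles mechanism (TTC) is individually rational (IR), Pareto efficient (PE), and strategy-proof (SP).
Much work has gone into keeping these three properties when preferences contain ties or when the allocation must satisfy quotas and similar constraints.
The most general result that we know of is due to \citet{Kawase2026}.
In his \emph{base markets}, every agent has her own set of objects, and the assigned objects must form a base of a matroid.
His top-class trading cycles mechanism (TCTC) is IR, PE, and weakly group-strategy-proof (WGSP) for all weak preferences, and it runs in polynomial time.

The matroid in a base market carries more information than the market does.
It must decide the independence of sets that give several objects to one agent and none to another, and TCTC queries such sets to determine who points to whom.
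This raises the question of whether the matroid is needed.
For the constraint of a single school, the answer is essentially yes \citep{ImamuraKawase2025}.
But there each student has only one way to use the constraint.
Their result does not determine the boundary for constraints that couple several schools.

We show that the matroid is not needed, and we find the condition that replaces it.
Suppose that an unassigned agent takes an object for which there is no room, and thereby displaces another agent.
The displaced agent may displace a third, and so on.
In a matroid, such a game of musical chairs never makes room for anyone.
This property involves only sets with at most one object per agent, and it turns out to be exactly what TTC requires.

\subsection{Our results}

We call a constraint \emph{conservative} if it is closed under taking subsets and displacements never change what is available to an unassigned agent.
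Every base market has a conservative constraint.
So do markets built from multimatroids or from well-separated forbidden patterns, and some of these are not base markets (Lemma~\ref{lem:examples} and Example~\ref{ex:nonmatroid}).

We introduce the \emph{displacement trading cycles mechanism} (DTC).
Under every conservative constraint, DTC is IR, PE, and WGSP for all weak preferences, and it runs in polynomial time (Theorem~\ref{thm:main}).
It queries only sets with at most one object per agent.
It is also \emph{group-strategy-proof up to ties}: a coalition can help one member without hurting another only if some member who does not gain misreports the indifference class of the object she receives.
This property implies WGSP, and it implies strong group-strategy-proofness whenever the indifference classes are known.
In base markets DTC agrees with TCTC, so TCTC has the property too (Corollary~\ref{cor:tctc}).

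Our second result is the converse.
Let a constraint be arbitrary, except that it permits leaving everyone unassigned, and add one school with a single seat.
Then IR, PE, and SP can be achieved for every initial endowment if and only if the constraint is conservative (Theorem~\ref{thm:converse}).
In particular, whenever these three properties can be achieved, they can be achieved together with WGSP and polynomial running time.
Theorem~\ref{thm:main} covers the lower quotas that base markets can express, but the converse does not cover lower quotas.

\subsection{Related work}

TTC was extended to ties in the housing market by \citet{AlcaldeUnzuMolis2011} and \citet{JaramilloManjunath2012}, and \citet{Ahmad2021} studied WGSP for such extensions.
Strong group-strategy-proofness conflicts with PE when all weak preferences are allowed \citep{Ehlers2002}.
\citet{SandholtzTai2025} recover it in housing markets whose indifference classes are fixed and common to all agents.
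Under strict preferences, \citet{SuzukiEtAl2023} handle M-convex distributional constraints, and \citet{ImamuraKawase2025} handle generalized matroids on student--school pairs.
The latter also show that the constraint of a single school must be a generalized matroid when two further unit-capacity schools are present.
That necessity result allows lower quotas and uses only strict preferences.
Ours uses ties and excludes lower quotas, but it applies to arbitrary coupled constraints.

We borrow several ideas.
From \citet{Kawase2026} we take the device of fixing an indifference class instead of an object, the use of a chain of flats ordered by priority, and the route from order independence to incentives.
The search for a cycle follows the ``you request my house---I get your turn'' algorithm of \citet{AbdulkadirogluSonmez1999}.
Our two-agent impossibility lemma is a truncation argument in the style of \citet{Sonmez1999}, and it is close to the analysis of two-agent constraints by \citet{RootAhn2020}.
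The feasibility test adapts the augmenting paths of \citet{Edmonds1965}.
The main new step is Proposition~\ref{prop:structure}, which supplies a substitute for flats when no matroid on the objects exists.

\section{Preliminaries}\label{sec:preliminaries}

We write $X+a$ for $X\cup\{a\}$ and $X-a$ for $X\setminus\{a\}$, and we use standard matroid terminology.

\subsection{Markets}

Let $I=\{1,\ldots,n\}$ be the set of agents.
Agent $i$ has a finite set $E_i$ of objects.
These sets are pairwise disjoint, and $E$ is their union.
For $H\subseteq E$ and $J\subseteq I$, put $H_i=H\cap E_i$, $H_J=\bigcup_{i\in J}H_i$, and $\bar J=I\setminus J$.
An \emph{assignment} is a set $X\subseteq E$ with at most one object of each agent.
We write $I(X)$ for the set of agents that it assigns and $X(i)$ for the object of $i\in I(X)$, and we say that $X$ \emph{omits} the other agents.
An \emph{allocation} is an assignment that omits nobody.
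A \emph{constraint} is a nonempty family $\K$ of assignments, which are called \emph{feasible}.
It is \emph{hereditary} if subsets of feasible assignments are feasible.
A \emph{membership oracle} decides whether a given assignment is feasible.

A \emph{market} consists of a constraint $\K$, a feasible allocation $\omega$ called the initial endowment, and a weak (complete and transitive) preference $\succsim_i$ on $E_i$ for each agent $i$.
Remaining unmatched, where permitted, is modeled as an object.
A \emph{base market} is a market in which $\K$ consists of the assignments that are independent in some rank-$n$ matroid on $E$.

A mechanism maps each preference profile to a feasible allocation.
It is IR if every agent weakly prefers her object to $\omega(i)$.
It is PE if no feasible allocation makes every agent weakly better off and some agent strictly better off.
A \emph{manipulation} by a coalition $Q$ is a joint misreport that makes every member weakly better off and some member strictly better off.
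The mechanism is SP if no single agent has a manipulation, WGSP if there is no manipulation in which every member gains strictly, and \emph{strongly group-strategy-proof} if there is no manipulation at all.

A mechanism is \emph{group-strategy-proof up to ties} if every manipulation has a member $i$ who does not gain strictly and for whom the reported and true indifference classes of the object she receives are different sets.
This implies WGSP.
It also implies strong group-strategy-proofness on any domain in which the partition of each $E_i$ into indifference classes is fixed and only their order is reported.
The strict domain is one such domain.

\subsection{Conservative constraints}

Let $X\in\K$, and let $a$ be an object of an agent omitted by $X$.
The object $a$ is \emph{available} at $X$ if $X+a\in\K$, and \emph{blocked} otherwise.
A \emph{displacement} leads from $X$ to a feasible assignment $X+a-x$, where $a$ is blocked at $X$ and $x\in X$.
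Displacements are reversible, since $x$ is blocked at $X+a-x$.
Write $X\approx X'$ if a sequence of displacements leads from $X$ to $X'$.
A constraint is \emph{conservative} if it is hereditary and satisfies the following condition:
\begin{quote}
if $X\approx X'$ and both omit agent $i$, then the same objects of $E_i$ are available at $X$ and at $X'$.
\end{quote}

Let $\K$ and $\K'$ be constraints for the same agents on disjoint sets of objects.
Their \emph{sum} $\K\oplus\K'$ consists of the assignments $X\cup X'$ with $X\in\K$, $X'\in\K'$, and $I(X)\cap I(X')=\emptyset$.
A \emph{multimatroid} \citep{Bouchet1997} is a hereditary constraint such that the feasible subsets of any assignment are the independent sets of a matroid, and at most one object of each omitted agent is blocked at any feasible assignment.
A \emph{box} is a product $\prod_iP_i$ with $P_i\subseteq E_i$, viewed as a set of allocations.

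\begin{lemma}\label{lem:examples}
The following constraints are conservative.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item The assignments that are independent in a matroid on $E$.
\item A multimatroid.
\item All assignments except the allocations in a given family of boxes, provided that any two of these boxes have disjoint factors for at least two agents.
\item The sum of two conservative constraints.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A displacement preserves the closure, and the blocked objects are the objects of omitted agents in the closure.

(b) Let $Z$ consist of $X$ and all objects blocked at $X$.
Then $Z$ is an assignment, and a displacement leads to some $X'\subseteq Z$.
Applying the argument for (a) to the matroids on $Z$ and on the assignments $Z+a$ shows that the objects of $Z\setminus X'$ are blocked at $X'$ and that no object of an agent outside $I(Z)$ is blocked.
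No further object can be blocked, because each agent has at most one blocked object.
Thus, $X'$ yields the same set $Z$.

(c) Objects are blocked only when exactly one agent $i$ is omitted.
Such an assignment agrees with at most one of the boxes.
If it agrees with $\prod_jP_j$, then the blocked objects are those of $P_i$, and every displacement leads to an assignment that agrees with the same box.

(d) A displacement in the sum is a displacement in one summand and leaves the other part unchanged.
\end{proof}

\begin{example}\label{ex:nonmatroid}
Three agents each choose among $a$, $b$, and $c$, and we write $a_i,b_i,c_i$ for the objects of agent $i$.
Every assignment is feasible except the allocations
\[
(a,a,a),\quad (a,a,b),\quad (b,b,a),\quad (b,b,b),\quad (c,c,a).
\]
These form three boxes as in Lemma~\ref{lem:examples}(c), so the constraint is conservative.
No base market has these feasible allocations.
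Indeed, suppose that a rank-three matroid produces them.
Since $(a,a,c)$ and $(b,b,c)$ are feasible, the pairs $\{a_1,a_2\}$ and $\{b_1,b_2\}$ span flats of rank two, and both flats contain $a_3$ and $b_3$.
The flats are distinct because $(a,b,a)$ is feasible.
Hence, $a_3$ and $b_3$, which are not loops, are parallel.
But $(c,c,b)$ is feasible and $(c,c,a)$ is not.
\end{example}

\subsection{Student--school markets}\label{subsec:school}

Let the objects be student--school pairs, and let $\K$ list the matchings that a group of schools can jointly accept.
We place this group in the smallest market that offers an ordinary alternative.
Give each student $i$ two new objects: $o_i$ stands for remaining unmatched, and $h_i$ stands for attending a further school with one seat.
Let $\U$ consist of the assignments of the new objects that contain at most one of $h_1,\ldots,h_n$, and define
\[
\K^+=\K\oplus\U .
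\]
The constraint $\U$ comes from a matroid.
By Lemma~\ref{lem:examples}, $\K^+$ is conservative whenever $\K$ is.

\section{The mechanism}\label{sec:mechanism}

Fix a market with a conservative constraint $\K$.
Agents with smaller indices have higher priority.

\subsection{Sets as objects}

Let $\hE_i$ be the family of nonempty subsets of $E_i$, and regard its members as new objects of agent $i$.
We identify $a\in E_i$ with $\{a\}\in\hE_i$.
A \emph{selection} from an assignment of sets picks one object from each of its sets.
Let $\hK$ be the constraint on $\hE=\bigcup_i\hE_i$ consisting of the assignments of sets that have a selection in $\K$.

A \emph{state} is an assignment $S$ of sets such that, with $F=I(S)$,
\[
S\cup\omega_{\bar F}\in\hK .
\]
The agents in $F$ have been processed, and each of them is promised some object from her set.
The agents in $\bar F$ are \emph{remaining}.
The \emph{top class} $T_i$ of a remaining agent $i$ is her best indifference class with $S+T_i\in\hK$.
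It exists, and it is at least as good as $\omega(i)$, because $S+\omega(i)\in\hK$.

\subsection{Pointing and cycle processing}

Fix a state $S$ with $F\ne I$, and let $t=\min\bar F$.
There is one \emph{position} for each $j\in\bar F$.
An \emph{arrangement} $\lambda$ fills every position, except possibly $t$, with a set of a remaining agent, using each agent at most once.
For $t\le\ell\le n$, put
\[
\Lambda^\ell=S\cup\{\lambda(j)\mid j\in\bar F,\ j>\ell\}.
\]

The \emph{search} at $S$ starts with $\lambda(j)=\omega(j)$ for $j\ne t$ and with position $t$ empty.
Agent $t$ is the first \emph{active} agent.
The active agent $i$ has no set in the arrangement, and she points to
\begin{equation}\label{eq:point}
\tau(i)=\min\{j\in\bar F\mid \Lambda^j+T_i\in\hK\}.
\end{equation}
The minimum exists because $\Lambda^j=S$ for the largest $j\in\bar F$.
If $\tau(i)$ has not yet been active, then $T_i$ replaces the endowment in position $\tau(i)$, and agent $\tau(i)$ becomes active.
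Otherwise, the arrows contain a cycle $C$, and the search returns $\{T_k\mid k\in C\}$.
The mechanism adds these classes to the state and starts a new search.
Algorithm~\ref{alg:dtc} summarizes DTC.

\begin{algorithm}[htbp]
\caption{Displacement trading cycles (DTC)}\label{alg:dtc}
\small
$S\gets\emptyset$\;
\While{$I(S)\ne I$}{
  Run the search at $S$, and let $C$ be the cycle that it finds\;
  $S\gets S\cup\{T_k\mid k\in C\}$\;
}
\ForEach{$a\in E$, in a fixed order}{
  If $a$ lies in its agent's set in $S$, replace that set by $\{a\}$ provided that $S$ stays in $\hK$\;
}
\Return the resulting allocation\;
\end{algorithm}

We show in Section~\ref{subsec:cycles} that $S$ is a state after every round.
The last loop then reduces every set to a singleton and returns a feasible selection from the fixed classes.

\begin{example}
Take the constraint of Example~\ref{ex:nonmatroid} with $\omega=(a,b,a)$.
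Agents 1 and 2 strictly prefer $b$ to the other objects, and agent 3 has $a\sim_3c\succ_3b$.
In the first search, $(b,b,a)$ is infeasible, so agent 1 points to agent 2 and puts $b_1$ in position 2.
Agent 2 also wants $b$, and she points to herself.
The class $\{b_2\}$ is fixed.
In the second search, agent 1 points to agent 3.
The top class $\{a_3,c_3\}$ is compatible with $b_1$ and $b_2$, so agent 3 points to agent 1.
The outcome is $(b,b,c)$.
\end{example}

\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
In every market with a conservative constraint, DTC is IR, PE, and group-strategy-proof up to ties, and hence WGSP, for all weak preferences.
With a membership oracle for $\K$, its running time is polynomial in $n$ and $|E|$.
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~1 of \citet{Kawase2026}, and Example~\ref{ex:nonmatroid} shows that it covers more markets.
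That paper assumes an oracle for bases, which answers our queries with $O(n^2)$ calls each.
To test an assignment $X$, start from the base $\omega$ and exchange the objects of $X$ into it, one at a time, for objects outside $X$.
This succeeds if and only if $X$ is independent.

\begin{corollary}\label{cor:tctc}
In every base market, TCTC is group-strategy-proof up to ties.
\end{corollary}

\begin{proof}
Given a matroid on $E$, the subfamilies of $\hE$ that have an independent system of distinct representatives form a matroid $\widehat M$ \citep{Rado1942,Perfect1969}.
The constraint $\hK$ consists of the assignments that are independent in $\widehat M$.
During a search, each $\Lambda^\ell$ stays feasible and changes only by displacements (see the proof of Lemma~\ref{lem:search}), so its closure in $\widehat M$ does not change.
Hence, $\tau(i)$ is the smallest $j$ such that $T_i$ can replace $\omega(j)$ in the base $S\cup\omega_{\bar F}$ of $\widehat M$.
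Likewise, a class is available at $S$ exactly when it can replace some remaining endowment.
These are the pointing rule and the top classes of TCTC.
The classes fixed by TCTC do not depend on the order of its cycles \citep[Proposition~2]{Kawase2026}, so the two mechanisms fix the same classes.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $\K$ be any constraint with $\emptyset\in\K$.
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\K$ is conservative.
\item For every initial endowment in $\K^+$, there is a polynomial-time mechanism for $\K^+$ that is IR, PE, and group-strategy-proof up to ties for all weak preferences.
\item For every initial endowment in $\K^+$, there is a mechanism for $\K^+$ that is IR, PE, and SP for all weak preferences.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:examples} and the two theorems give a maximal domain that is also unique.

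\begin{corollary}
Consider the classes of constraints that contain $\U$, are closed under sums, have only members in which $\emptyset$ is feasible, and guarantee an IR, PE, and SP mechanism for every initial endowment and all weak preferences.
The conservative constraints form such a class, and this class contains every other one.
\end{corollary}

The one-seat school cannot be dropped from Theorem~\ref{thm:converse}.
If every agent has just one object besides $o_i$, then serial dictatorship among the IR allocations is IR, PE, and SP under any constraint.
We do not characterize the markets without such a school, or those in which $\emptyset$ is infeasible.

Section~\ref{subsec:structure} develops the combinatorics of conservative constraints, and Section~\ref{subsec:cycles} applies it to trading cycles.
Propositions~\ref{prop:welfare}--\ref{prop:time} then prove Theorem~\ref{thm:main}, which gives (i)$\Rightarrow$(ii) in Theorem~\ref{thm:converse}.
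The implication (ii)$\Rightarrow$(iii) is immediate, and (iii)$\Rightarrow$(i) is Proposition~\ref{prop:necessity}.

\subsection{Structure of conservative constraints}\label{subsec:structure}

In this subsection, $\K$ is an arbitrary hereditary constraint.
Objects $a$ and $b$ of different agents \emph{conflict} at $X\in\K$ if both are available at $X$ but $X+a+b\notin\K$.
We call $\K$ \emph{transitive} if the following hold at every $X\in\K$.
\begin{enumerate}[label=\textup{(T\arabic*)},itemsep=0pt]
\item If $a,b,c$ belong to three different agents and $b$ conflicts with $a$ and with $c$, then $a$ conflicts with $c$.
\item If $a,a'\in E_i$ and $b,b'\in E_j$, and the pairs $(a,b)$, $(a',b)$, and $(a,b')$ conflict, then so does $(a',b')$.
\end{enumerate}

\begin{lemma}\label{lem:matroid}
A conservative constraint is transitive.
Under a transitive constraint, the feasible subsets of any assignment are the independent sets of a matroid.
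\end{lemma}

\begin{proof}
In (T1), we have $X+a\approx X+b$, and $c$ is blocked at $X+b$.
In (T2), we have $X+a'\approx X+b\approx X+a$, and $b'$ is blocked at $X+a$.
This proves the first assertion.

Let $A$ and $B$ be feasible subsets of an assignment with $|A|<|B|$.
We show by induction on $|A\setminus B|$ that some object of $B\setminus A$ is available at $A$.
The case $A\subseteq B$ is clear.
Otherwise, take $x\in A\setminus B$.
Two applications of the induction hypothesis give distinct $y,y'\in B\setminus A$ with $A-x+y+y'\in\K$.
By (T1) at $A-x$, the object $x$ does not conflict with both $y$ and $y'$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $\K$ is conservative, then so is $\hK$.
\end{lemma}

\begin{proof}
Heredity is clear.
Consider a displacement in $\hK$ from $R$ to $R'=R+A-B$, where $B$ is the set of agent $j$.
We claim that every feasible selection $X$ from $R$ satisfies $X\approx X'$ for some feasible selection $X'$ from $R'$.
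Fix a feasible selection $Y$ from $R'$.
The assignment $X$ selects from every set of $R+A$ except that of one agent $k$.
Suppose that $k\ne j$.
Then $Y(k)$ is blocked at $X$, because $R+A\notin\hK$.
By Lemma~\ref{lem:matroid}, $X+Y(k)$ contains a unique circuit, and this circuit has an object $x\notin Y$.
The displacement to $X+Y(k)-x$ increases $|X\cap Y|$, and the new assignment again selects from all but one of the sets of $R+A$.
Repeating this step, we reach $k=j$, which proves the claim.

Now let $R\approx R'$ in $\hK$, let both omit $i$, and let $A\in\hE_i$ be available at $R$.
Choose a feasible selection $X+a$ from $R+A$, with $a\in A$.
The claim gives a feasible selection $X'\approx X$ from $R'$.
Since $\K$ is conservative, $X'+a\in\K$, so $A$ is available at $R'$.
\end{proof}

For $H\subseteq E$, the \emph{rank} $r(H)$ is the largest size of a feasible assignment contained in $H$, and a \emph{basis} of $H$ is such an assignment of size $r(H)$.
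An agent is \emph{dispensable} in $H$ if some basis of $H$ omits her.
A set is \emph{generated} if it can be built from $\emptyset$ by repeatedly adding an object of an agent who is dispensable in the current set.
Every feasible assignment is generated.
A set $H$ is \emph{coherent} if, for any two bases $X,X'$ of $H$ and any assignment $Y$ to agents omitted by both,
\[
X\cup Y\in\K\iff X'\cup Y\in\K .
\]
Generated sets will play the role of flats, through the next lemma and proposition.

\begin{lemma}\label{lem:grow}
Let $H$ be generated and coherent, let $X$ be a basis of $H$, and let $a$ be an object of an agent omitted by $X$.
Then $H+a$ is generated.
It has the basis $X+a$ if $a$ is available at $X$, and the basis $X$ otherwise.
\end{lemma}

\begin{proof}
The agent of $a$ is dispensable in $H$, so $H+a$ is generated.
A feasible subset of $H+a$ with more than $r(H)$ objects has the form $X'+a$, where $X'$ is a basis of $H$ that omits this agent.
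By coherence, such a subset exists if and only if $X+a\in\K$.
\end{proof}

\begin{proposition}\label{prop:structure}
For a hereditary constraint $\K$, the following are equivalent:
\textup{(a)} $\K$ is conservative;
\textup{(b)} $\hK$ is transitive;
\textup{(c)} every generated subset of $E$ is coherent.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:matroid} and~\ref{lem:lift} give (a)$\Rightarrow$(b).
For (c)$\Rightarrow$(a), follow a sequence of displacements from $X$ to $X'$, and add each inserted object to $X$.
By Lemma~\ref{lem:grow}, the growing set stays generated and keeps the rank $|X|$.
Thus, $X$ and $X'$ are bases of a coherent set.

Assume (b).
For $H\subseteq E$, let $\langle H\rangle$ be the assignment of sets that consists of the nonempty $H_i$.
By Lemma~\ref{lem:matroid} applied to $\hK$ and $\langle H\rangle$, the sets $I(X)$ with $X\subseteq H$ and $X\in\K$ are the independent sets of a matroid $M(H)$ on $I$.
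Its rank is $r(H)$, its coloops are the agents who are not dispensable, and its restriction to $J\subseteq I$ has rank $r(H_J)$.
We prove (c) in four steps.

\medskip\noindent
\emph{Step 1. Suppose that $P,P'\in\hE_j$ both conflict with $U\in\hE_k$ at $R\in\hK$.
Then $R\cup Y+P\in\hK$ if and only if $R\cup Y+P'\in\hK$, for every assignment $Y$ of sets to agents outside $I(R)+j$.}

First let $k\notin I(Y)$.
In the matroid on $R\cup Y+P+U$, the independent sets $R+P$ and $R+U$ have the same closure.
Hence, $R\cup Y+P$ is feasible if and only if $R\cup Y+U$ is.
The same holds for $P'$.

Now let $Y=Y'+V$ with $V\in\hE_k$, and suppose that $R\cup Y+P$ is feasible.
At $R\cup Y'$, the sets $P$ and $V$ are available and do not conflict.
By the first case, $U$ and $P'$ are available there too, and $U$ conflicts with both $P$ and $P'$.
If $V$ conflicted with $P'$, then (T2) would make it conflict with $P$.
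Thus, $R\cup Y+P'$ is feasible.
The converse follows by symmetry.

\medskip\noindent
\emph{Step 2. Let $N\subseteq I$, and let $G\subseteq E_N$ be a set in which every agent is dispensable.
If $W\subseteq E$ and $W_N\subsetneq G$, then some object of $G\setminus W$ belongs to an agent who is dispensable in $W$.}

Let $J=\{j\in N\mid W_j\ne G_j\}$, which is nonempty.
Suppose that all agents in $J$ are coloops of $M(W)$.
They remain coloops in the restriction to $N$, and hence
\[
r(G)\ge r(W_N)=r(G_{N\setminus J})+|J|.
\]
But a basis of $G$ that omits an agent of $J$ has at most $r(G_{N\setminus J})+|J|-1$ objects.
This is a contradiction.

\medskip\noindent
\emph{Step 3. If every agent is dispensable in $G$, then $G$ is coherent.}

Let $X$ be a basis of $G$, let $J=I(X)$, and let $Y$ be an assignment to agents outside $J$.
We claim that
\begin{equation}\label{eq:merge}
X\cup Y\in\K\iff\langle G_J\rangle\cup Y\in\hK .
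\end{equation}
Start from $W=X\cup G_{\bar J}$.
By Step~2 with $N=I$, we can enlarge $W$ to $G$ by adding one object $a$ at a time, where $a$ belongs to an agent $j\in J$ who is dispensable in the current $W$.
Throughout, $J$ is a base of $M(W)$.
Since $j$ is not a coloop, some $k\notin J$ makes $J-j+k$ a base of $M(W)$.
At $\langle W_{J-j}\rangle$, the three sets $W_j$, $W_j+a$, and $W_k$ are therefore available.
The first two conflict with the third, because $r(G)=|J|$.
By Step~1, adding $a$ does not change whether $\langle W_J\rangle\cup Y$ is feasible.
This proves~\eqref{eq:merge}.

Let $X'$ be another basis of $G$ that omits the agents of $Y$, and let $J'=I(X')$.
In the matroid $M(G_{I\setminus I(Y)}\cup Y)$, both $J$ and $J'$ are bases of $I\setminus I(Y)$.
Hence, $J\cup I(Y)$ is independent if and only if $J'\cup I(Y)$ is.
By~\eqref{eq:merge}, this is the required equivalence.

\medskip\noindent
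\emph{Step 4. Every generated set $H$ is coherent.}

We use induction on $|H|$.
Let $N$ be the set of agents dispensable in $H$, and let $G=H_N$.
By Step~3, we may assume that $N\ne I$.
The agents in $\bar N$ are the coloops of $M(H)$, so $r(H)=r(G)+|\bar N|$ and every agent is dispensable in $G$.

Fix an order in which $H$ is generated.
Let $e\in E_k$ be the last object in this order that belongs to an agent $k\in\bar N$, and let $H'$ be the set of objects before $e$.
Then $H'$ is generated, $H-e=H'\cup G$, and some basis $X$ of $H'$ omits $k$.
By Step~2, there is a sequence
\[
X=W^0\subset W^1\subset\cdots\subset W^m=X\cup G,\qquad W^{s+1}=W^s+a_s,
\]
in which the agent of $a_s$ is dispensable in $W^s$.

We show by induction on $s$ that $H'\cup W^s$ is generated and has the same rank as $W^s$.
This holds for $s=0$.
Suppose that it holds for $s<m$, and take a basis $Z$ of $W^s$ that omits the agent of $a_s$.
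Then $Z$ is also a basis of $H'\cup W^s$.
That set is generated and smaller than $H$, so it is coherent.
By Lemma~\ref{lem:grow}, $H'\cup W^{s+1}$ is generated and has $Z$ or $Z+a_s$ as a basis.
Both lie in $W^{s+1}$, which completes this induction.

For $s=m$, we find that $H-e$ is generated, and hence coherent.
Since $X$ omits $k$, we also find that
\[
r(H-e)=r(X\cup G)\le r(G)+|\bar N|-1=r(H)-1 .
\]
Thus, every basis of $H$ has the form $Z+e$, where $Z$ is a basis of $H-e$ that omits $k$.
The coherence of $H-e$, applied to $Y+e$, gives the coherence of $H$ for $Y$.
\end{proof}

\subsection{Structure of cycle processing}\label{subsec:cycles}

Let $\K$ be conservative.
In this subsection, feasibility, ranks, bases, and generated sets refer to $\hK$.
By Lemma~\ref{lem:lift} and Proposition~\ref{prop:structure}, Lemma~\ref{lem:grow} applies to every generated subset of $\hE$.

Fix a state $S$ with $F=I(S)\ne I$ and $t=\min\bar F$.
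For $t\le\ell\le n$, let
\[
\Omega^\ell=S\cup\{\omega(j)\mid j\in\bar F,\ j>\ell\}.
\]
A \emph{certificate} at $S$ is a sequence $(H^\ell)_{\ell=t}^n$ of generated subsets of $\hE$ such that $\Omega^\ell$ is a basis of $H^\ell$.
The sequence $H^\ell=\Omega^\ell$ is always a certificate.
Given a certificate, a set $A$ of a remaining agent has \emph{level} $j\in\bar F$ if
\[
A\in H^\ell\ \text{ for all }t\le\ell<j,\qquad\text{and}\qquad r(H^j+A)>r(H^j).
\]
A set has at most one level, because the second condition implies $A\notin H^j$.
The endowment $\omega(j)$ has level $j$.
If the sets $H^\ell$ are enlarged to form another certificate, their ranks do not change, so existing levels are preserved.

\begin{lemma}\label{lem:triangular}
Suppose that an arrangement $\lambda$ has a set of level $j$ in each filled position $j$.
Then $\Lambda^\ell$ is a basis of $H^\ell$ for $t\le\ell\le n$.
If position $t$ is filled, then $\Lambda^t+\lambda(t)$ is feasible.
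\end{lemma}

\begin{proof}
We have $\Lambda^\ell\subseteq H^\ell$ and $|\Lambda^\ell|=|\Omega^\ell|$, so only feasibility needs proof.
Use downward induction from $\Lambda^n=S$.
If $\Lambda^j$ is a basis of $H^j$ and position $j$ is filled, then $r(H^j+\lambda(j))>r(H^j)$, and Lemma~\ref{lem:grow} shows that $\Lambda^j+\lambda(j)$ is feasible.
\end{proof}

A \emph{trade} is a nonempty assignment $Z$ of sets to remaining agents.
A certificate \emph{certifies} $Z$ if every $Z(i)$ has a level and the map that sends $i$ to the level of $Z(i)$ permutes $I(Z)$ in a single cycle.
The trade is \emph{certified at $S$} if some certificate at $S$ certifies it.
This notion does not involve preferences.

\begin{lemma}\label{lem:search}
Every certificate at $S$ can be enlarged to one that certifies the trade returned by the search at $S$.
\end{lemma}

\begin{proof}
We enlarge the certificate during the search so that each filled position $j$ holds a set of level $j$.
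This is true at the start.
Let $i$ be active.
By Lemma~\ref{lem:triangular}, $\Lambda^\ell$ is a basis of $H^\ell$, and it omits $i$.
For $t\le\ell<\tau(i)$, the set $T_i$ is blocked at $\Lambda^\ell$ by~\eqref{eq:point}.
Add $T_i$ to each of these $H^\ell$.
By Lemma~\ref{lem:grow}, the result is a certificate.
Since $T_i$ is available at $\Lambda^{\tau(i)}$, it now has level $\tau(i)$, and placing it in position $\tau(i)$ preserves the invariant.
At the end, $T_i$ has level $\tau(i)$ for every agent $i$ who has been active.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $Z$ and $Z'$ be certified by the same certificate at $S$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $S\cup Z$ is a state.
\item If $Z(i)=Z'(i)$ for all $i\in I(Z)\cap I(Z')$, then $Z=Z'$ or $I(Z)\cap I(Z')=\emptyset$.
\item If $I(Z)\cap I(Z')=\emptyset$, then $Z'$ is certified at $S\cup Z$.
\end{enumerate}
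\end{lemma}

\begin{proof}
(a) Put each set of $Z$ in the position given by its level, and put $\omega(j)$ in every other position $j$.
This is an arrangement $\lambda$ that fills all positions, and Lemma~\ref{lem:triangular} applies.

(b) A common agent has the same successor in both cycles, because levels are unique.
Hence, cycles with a common agent have the same agents.

(c) We show that the sets $H^\ell\cup Z$, for $\ell\ge\min(\bar F\setminus I(Z))$, form a certificate at $S\cup Z$ that certifies $Z'$.
With $\lambda$ as in (a), the assignment that plays the role of $\Omega^\ell$ at the new state is $\Lambda^\ell\cup Z$, which is feasible.
Moreover, $\Lambda^\ell$ is a basis of $H^\ell$.
Add the sets of $Z\setminus\Lambda^\ell$ to $H^\ell$ one at a time.
Lemma~\ref{lem:grow} shows that $H^\ell\cup Z$ is generated and has the basis $\Lambda^\ell\cup Z$.

Let $A\in Z'$ have level $j$ in the old certificate.
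Then $A\in H^\ell\cup Z$ for $\ell<j$.
Form the arrangement $\tilde\lambda$ that puts the sets of both trades in the positions given by their levels and keeps the endowments elsewhere.
By Lemma~\ref{lem:triangular}, $(\tilde\Lambda^j\cup Z)+A$ is feasible.
The assignment $\tilde\Lambda^j\cup Z$ lies in $H^j\cup Z$, does not contain $A$, and has the same size as the basis $\Lambda^j\cup Z$.
Thus, $A$ increases the rank of $H^j\cup Z$, and it has level $j$ in the new certificate.
\end{proof}

Lemmas~\ref{lem:search} and~\ref{lem:persist}(a) show that each round of DTC leads from a state to a state.
For a fixed reported profile, let $\Gamma(S)$ be the state at which the rounds end when they start from $S$.
The next lemma is a strengthened form of order independence.

\begin{lemma}\label{lem:order}
Let $Z$ be certified at $S$.
Suppose that each $Z(i)$ is the top class of $i$ at $S$ or belongs to $\Gamma(S)$.
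Then $\Gamma(S\cup Z)=\Gamma(S)$.
\end{lemma}

\begin{proof}
We use induction on the number of remaining agents.
Let $Z'$ be the trade returned by the search at $S$, so that $\Gamma(S)=\Gamma(S\cup Z')$.
By Lemma~\ref{lem:search}, one certificate certifies both $Z$ and $Z'$.
Each $Z'(i)$ is both the top class of $i$ at $S$ and her set in $\Gamma(S)$.
Hence, the two trades agree on their common agents.
If $Z=Z'$, we are done.

Otherwise, Lemma~\ref{lem:persist} shows that the trades have no common agent, that each is certified after the other is processed, and that $S\cup Z\cup Z'$ is a state.
Enlarging a state makes no new class available.
Thus, a set in either trade that is a top class at $S$ remains a top class after the other trade is processed.
The hypothesis of the lemma therefore holds for $Z$ at $S\cup Z'$ and for $Z'$ at $S\cup Z$.
By induction,
\[
\Gamma(S)=\Gamma(S\cup Z')=\Gamma(S\cup Z\cup Z')=\Gamma(S\cup Z).\qedhere
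\]
\end{proof}

\subsection{Welfare and incentives}

Fix the true profile.
Let $\emptyset=S^0\subset S^1\subset\cdots\subset S^m$ be the states that DTC visits, and let $\mu$ be its outcome.
We use the following observation.
\begin{quote}
($*$) If a feasible allocation $\nu$ contains a selection from $S^k$, then $\mu(i)\succsim_i\nu(i)$ for every agent $i$ processed in round $k+1$.
\end{quote}
Indeed, the class of $\nu(i)$ is available at $S^k$, while $\mu(i)$ lies in the top class at $S^k$.

\begin{proposition}\label{prop:welfare}
DTC is IR and PE.
\end{proposition}

\begin{proof}
Top classes are at least as good as endowments, which gives IR.
Let $\nu$ be a feasible allocation with $\nu(i)\succsim_i\mu(i)$ for all $i$.
If $\nu$ contains a selection from $S^k$, then ($*$) gives $\nu(i)\sim_i\mu(i)$ for the agents processed in round $k+1$, so $\nu$ contains a selection from $S^{k+1}$.
By induction, every agent is indifferent between $\nu$ and $\mu$.
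\end{proof}

\begin{proposition}\label{prop:incentive}
DTC is group-strategy-proof up to ties.
\end{proposition}

\begin{proof}
Let a coalition $Q$ misreport and obtain the outcome $\mu'$.
Suppose that every $i\in Q$ is weakly better off and that every $i\in Q$ with $\mu'(i)\sim_i\mu(i)$ reports the true indifference class of $\mu'(i)$.
We show that $\mu'=\mu$, so that the misreport is not a manipulation.

Let $\Gamma'$ be the map $\Gamma$ for the misreported profile.
We prove that $\Gamma'(S^k)=\Gamma'(\emptyset)$ for every $k$.
Assume this for some $k<m$, and let $Z=S^{k+1}\setminus S^k$.
By Lemma~\ref{lem:search}, $Z$ is certified at $S^k$.
Let $i\in I(Z)$.
If $i\notin Q$, then $Z(i)$ is also her top class at $S^k$ under the misreported profile.
Suppose that $i\in Q$.
Since $\mu'$ is a selection from $\Gamma'(\emptyset)=\Gamma'(S^k)\supseteq S^k$, observation ($*$) shows that she does not gain strictly.
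Hence, $\mu'(i)\in Z(i)$, and her reported class of $\mu'(i)$ is $Z(i)$.
This class is her set in $\Gamma'(\emptyset)=\Gamma'(S^k)$.
Lemma~\ref{lem:order}, applied to the misreported profile, now gives $\Gamma'(S^{k+1})=\Gamma'(S^k)$.

For $k=m$, we obtain $\Gamma'(\emptyset)=S^m$.
The final selection depends only on this state, so $\mu'=\mu$.
\end{proof}

\subsection{Computation}

\begin{proposition}\label{prop:time}
With a membership oracle for $\K$, the running time of DTC is polynomial in $n$ and $|E|$.
\end{proposition}

\begin{proof}
There are at most $n$ rounds.
Each round makes at most $|E|+n^2$ membership tests for $\hK$, and the final selection makes at most $|E|$.
An assignment $R$ of sets lies in $\hK$ if and only if the union $H\subseteq E$ of its sets has rank $|R|$ under $\K$.
It therefore suffices to give a procedure that, for a feasible $X\subseteq H$, finds a larger feasible subset of $H$ or proves that $X$ is a basis.

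The procedure maintains a set $N$ of agents.
For each $i\in N$, it stores a feasible $X^i\subseteq H$ of size $|X|$ that omits $i$ and contains $X_{\bar N}$.
Initially, $N=I\setminus I(X)$ and $X^i=X$.
Each $i\in N$ is scanned once, by examining every $a\in H_i$.
If $X^i+a$ is feasible, it is returned.
Otherwise, every $j\notin N$ for which $X^i+a-X(j)$ is feasible joins $N$, with this assignment as $X^j$.
The procedure makes $O(n|E|)$ oracle calls.

Suppose that it ends without returning an assignment, and let $N$ be the final set.
For $i\in N$ and $a\in H_i$, the unique circuit in $X^i+a$ (Lemma~\ref{lem:matroid}) contains only objects of agents in $N$.
Hence, $a$ is blocked at $X^i_N$.
Start from the generated set $X_N$ and add the sets $H_i$ in the order in which the agents were scanned.
When $i$ is reached, $X^i_N$ is contained in the current set and has size $|X_N|$.
By Proposition~\ref{prop:structure} and Lemma~\ref{lem:grow}, the current set stays generated and its rank stays $|X_N|$.
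Thus, $r(H_N)=|X_N|$, and $r(H)\le|X_N|+|\bar N|=|X|$.
\end{proof}

\subsection{Necessity}

Let $\K$ be a constraint with $\emptyset\in\K$ that satisfies condition (iii) of Theorem~\ref{thm:converse}.
Fix two agents $i$ and $j$, and give every other agent $l$ a nonempty set $R_l$ of her objects in $\K^+$.
Call a pair $(a,b)$ \emph{compatible} if some feasible allocation of $\K^+$ gives $a$ to $i$, gives $b$ to $j$, and gives every other agent $l$ an object of $R_l$.
An \emph{obstruction} consists of pairs $(a,b)$ and $(a',b')$ such that
\begin{itemize}[itemsep=0pt]
\item $(a',b')$ is compatible, while $(a,b)$, $(a,b')$, and $(a',b)$ are not, and
\item each of $a$ and $b$ occurs in some compatible pair.
\end{itemize}

\begin{lemma}\label{lem:obstruction}
There is no obstruction.
\end{lemma}

\begin{proof}
Suppose that there is one.
Take as the initial endowment an allocation that witnesses the compatibility of $(a',b')$, and fix an IR, PE, and SP mechanism.
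Let each other agent $l$ have $R_l$ as her best indifference class.
By IR, agents $i$ and $j$ always receive a compatible pair.

Let $\succsim_i$ rank $a$ first and $a'$ last, with all other objects tied in between.
Let $\succsim'_i$ rank $a$ first, $a'$ second, and all other objects below $a'$.
Define $\succsim_j$ and $\succsim'_j$ in the same way from $b$ and $b'$.
At $(\succsim'_i,\succsim_j)$, IR gives agent $i$ either $a$ or $a'$, so agent $j$ does not receive $b$.
The object $a$ is compatible with some $b''\notin\{b,b'\}$.
If $i$ received $a'$, an allocation that witnesses $(a,b'')$ would be a Pareto improvement.
Hence, $i$ receives $a$.
By SP, she also receives $a$ at $(\succsim_i,\succsim_j)$.
By symmetry, $j$ receives $b$ at that profile.
But $(a,b)$ is not compatible.
\end{proof}

\begin{proposition}\label{prop:necessity}
The constraint $\K$ is conservative.
\end{proposition}

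\begin{proof}
We show that $\K$ is hereditary and that $\hK$ is transitive, and then apply Proposition~\ref{prop:structure}.
In each case below, a violation yields an obstruction, contrary to Lemma~\ref{lem:obstruction}.
Unless stated otherwise, $R_l=\{o_l\}$.

\medskip\noindent
\emph{Heredity.}
Suppose that $X$ is an inclusion-minimal feasible assignment with an infeasible subset, and write $x_l=X(l)$.
By minimality, $X-x_i$ is infeasible for some $i$.

First suppose that $X-x_j$ is feasible for some $j$.
By minimality, $X-x_i-x_j$ is feasible.
Put $R_l=\{x_l\}$ for the other agents of $I(X)$.
The pairs $(o_i,h_j)$, $(h_i,o_j)$, and $(x_i,x_j)$ are compatible.
The pairs $(h_i,x_j)$ and $(o_i,x_j)$ are not, because $X-x_i\notin\K$, and neither is $(h_i,h_j)$.
Thus, $(a,b)=(h_i,x_j)$ and $(a',b')=(o_i,h_j)$ form an obstruction.

Otherwise, let $Y$ be a maximal feasible proper subset of $X$, which exists because $\emptyset\in\K$.
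Then $|X\setminus Y|\ge2$, and we choose distinct $i,j\in I(X\setminus Y)$.
Put $R_l=\{x_l\}$ for $l\in I(Y)$, and put $R_l=\{x_l,o_l\}$ for the other agents of $I(X)\setminus\{i,j\}$.
The pairs $(x_i,x_j)$, $(h_i,o_j)$, and $(o_i,h_j)$ are compatible.
The pairs $(h_i,x_j)$ and $(x_i,h_j)$ are not, because no feasible set lies strictly between $Y$ and $X$.
Thus, $(a,b)=(h_i,h_j)$ and $(a',b')=(x_i,x_j)$ form an obstruction.

\medskip\noindent
\emph{Condition \textup{(T2)} for $\hK$.}
Let $A,A'\in\hE_i$ and $B,B'\in\hE_j$.
Suppose that $(A,B)$, $(A',B)$, and $(A,B')$ conflict at $S\in\hK$, while $S+A'+B'\in\hK$.
Put $R_l=S(l)$ for $l\in I(S)$.
Choose $a'\in A'$ and $b'\in B'$ with $S+a'+b'\in\hK$, and choose $a\in A$ and $b\in B$ that are available at $S$.
Since $(a,o_j)$ and $(o_i,b)$ are compatible, $(a,b)$ and $(a',b')$ form an obstruction.

\medskip\noindent
\emph{Condition \textup{(T1)} for $\hK$.}
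Let $A\in\hE_i$, $B\in\hE_j$, and $C\in\hE_k$ belong to three different agents.
Suppose that $B$ conflicts with $A$ and with $C$ at $S\in\hK$, while $S+A+C\in\hK$.
Put $R_l=S(l)$ for $l\in I(S)$, and put $R_k=C+h_k$.
Choose $x\in A$ with $S+x+C\in\hK$, and choose $y\in B$ that is available at $S$.
The pairs $(x,h_j)$ and $(h_i,o_j)$ are compatible, with agent $k$ in $C$.
The pair $(o_i,y)$ is compatible, with agent $k$ at $h_k$.
The pair $(h_i,y)$ is not compatible, because it forces $k$ into $C$, which conflicts with $B$.
Neither $(h_i,h_j)$ nor $(x,y)$ is compatible.
Thus, $(a,b)=(h_i,y)$ and $(a',b')=(x,h_j)$ form an obstruction.
\end{proof}

\end{document}
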